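\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{assum}{Assumption}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Diag}{\mathrm{Diag}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\title{Optimal time regularity in the maximum principle for time-inconsistent stochastic recursive control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Hamaguchi characterized open-loop equilibria of time-inconsistent recursive control problems by a pointwise condition on a Hamiltonian, assuming that the cost is $C^1$ in the time $t$ at which it is evaluated. We find the exact regularity needed. For a concave modulus of continuity $\rho$ in $t$, the characterization holds for all problems if and only if $\int_0^1\rho(r)r^{-3/2}dr<\infty$. When the integral diverges, necessity and sufficiency both fail. We also prove two results for costs that are only measurable in $t$. A characterization in limit form always holds. Under a structural condition, which includes finite-dimensional additive costs that are H\"older continuous in the control, the pointwise condition is equivalent to equilibrium at almost every time.
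\end{abstract}

\noindent\textbf{Keywords:} time-inconsistent control; open-loop equilibrium; extended backward stochastic Volterra integral equation; diagonal process; Dini condition

\section{Introduction}

Let $W(\cdot)$ be a one-dimensional Brownian motion on a complete probability space, let $(\mathcal F_t)_{t\ge0}$ be its augmented filtration, and fix $T>0$. We consider the state equation
\begin{equation}\label{SDE}
dX(s)=b(s,u(s),X(s))\,ds+\sigma(s,u(s),X(s))\,dW(s),\qquad X(\tau)=x_\tau,
\end{equation}
and the cost $J(\tau,x_\tau;u):=Y(\tau,\tau)$, where, for $\tau\le t\le s\le T$,
\begin{equation}\label{cost}
Y(t,s)=h(t,X(T))+\int_s^Tf(t,r,u(r),X(r),Y(r,r),Z(t,r))\,dr-\int_s^TZ(t,r)\,dW(r).
\end{equation}
For $s=t$ this is a backward stochastic Volterra integral equation (BSVIE). Such costs describe recursive preferences with general discounting \cite{WY}, and their dependence on $t$ makes the problem time-inconsistent. Following Hu--Jin--Zhou \cite{HJZ1,HJZ2}, one looks for an open-loop equilibrium control, which no spike variation improves to first order.

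Yan--Yong \cite{YY} characterized such controls for additive costs by a condition containing a limit. Building on Peng \cite{Peng} and Hu \cite{Hu}, Hamaguchi \cite[Theorem 4.4]{Ham} obtained a pointwise necessary and sufficient condition for the cost \eqref{cost}. His adjoint equations are extended BSVIEs (EBSVIEs) in the sense of Wang \cite{Wang}. His Hamiltonian contains the diagonal values of two martingale integrands, and he constructs them by assuming that $h$, $f$ and their gradients are $C^1$ in $t$. Hern\'andez--Possama\"i \cite{HP} also obtain the diagonal by differentiating in $t$. Other work on the regularity of $Z$ assumes Malliavin differentiable data \cite{LP,DD}, which a general open-loop control does not provide. To our knowledge, the $C^1$ hypothesis of \cite{Ham} has not been weakened for this problem.

The relevant condition on a modulus of continuity $\rho$ in $t$ turns out to be
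\begin{equation}\label{Dini}
\int_0^1\rho(r)\,r^{-3/2}\,dr<\infty.
\end{equation}
For $\rho(r)=r^\alpha$ it means $\alpha>1/2$, and for $\rho(r)=\sqrt r\,|\log r|^{-\beta}$ near $0$ it means $\beta>1$. Our results are the following.
\begin{itemize}
\item With no regularity in $t$, equilibria are characterized by a condition in limit form (Theorem \ref{limit}).
\item Under \eqref{Dini}, the pointwise characterization holds (Theorem \ref{main}(i)). Our hypotheses also admit linear-quadratic problems, which \cite{Ham} excludes, and discontinuous discount functions.
\item Condition \eqref{Dini} is optimal. For \emph{every} concave $\rho$ violating it, each of the two implications fails for a problem satisfying all the other hypotheses of \cite{Ham} (Theorem \ref{sharp}).
\item Suppose that the control is finite-dimensional and that $f$ is affine in $z$ and H\"older continuous in $u$. Then the diagonals exist for data that are only measurable in $t$, and the pointwise condition characterizes equilibrium at almost every time (Theorem \ref{main}(ii)).
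\end{itemize}
The adjoint equations and the Hamiltonian are those of \cite{Ham}, and the change of variables in Section \ref{secvar} follows the idea of \cite{Hu}. The proof of Lemma \ref{chain} is Kolmogorov's chaining argument. Best possible conditions for the related problem of sample continuity of square-integrable processes are due to Hahn--Klass \cite{HK}.

Section \ref{secpre} gives two criteria for the existence of a diagonal, and Section \ref{secE} treats EBSVIEs with measurable data. The main results are stated in Section \ref{secmain} and proved in Sections \ref{secvar} and \ref{secex}. Two estimates are deferred to the appendix.

\section{Preliminaries}\label{secpre}

We write $\E_t=\E[\,\cdot\,|\mathcal F_t]$, $\|\cdot\|_a$ for the $L^a(\Omega)$ norm, and
\[
\|\varphi\|_{a,c;I}:=\Big\|\Big(\int_I|\varphi(s)|^c\,ds\Big)^{1/c}\Big\|_a .
\]
The interval $I$ is omitted when it is the domain of $\varphi$. A \emph{modulus} is a continuous nondecreasing function on $[0,\infty)$ vanishing at $0$. Condition \eqref{Dini} implies $\rho(r)=o(\sqrt r)$. Let $\mathcal M$ be the class of progressive processes $m$ with $\sup_s\|m(s)\|_a<\infty$ for all $a<\infty$. We use the following facts without comment.
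\begin{itemize}
\item If $m\in\mathcal M$ and $\nu\ge0$ is deterministic, Minkowski's inequality gives $\|\nu m\|_{a,1}\le C\int\nu\,ds$ and $\|m\|_{a,2;I}\le C|I|^{1/2}$.
\item If $\|\varphi\|_{a,1}<\infty$ and the processes $\theta_j$ are uniformly bounded and tend to $0$ in $ds\otimes d\mathbb P$-measure, then $\|\theta_j\varphi\|_{a,1}\to0$.
\end{itemize}

\subsection{Diagonals of processes with two time-parameters}

Fix $S\in[0,T)$. For each $t\in[S,T]$, let $Z(t,\cdot)$ be a progressive process on $[t,T]$. The next definition localizes Property (D) of \cite{Ham}.

\begin{defi}
A progressive process $\mathcal Z$ has \emph{Property $(\mathrm D_a)$ at $t$} with respect to $Z$ if
\[
\int_t^{t+\ep}\|Z(t,s)-\mathcal Z(s)\|_a\,ds=o(\ep)\qquad(\ep\downarrow0).
\]
If it has $(\mathrm D_1)$ at almost every $t$, we denote it by $\Diag[Z]$.
\end{defi}

Two processes having $(\mathrm D_1)$ at almost every point of an interval agree $ds\otimes d\mathbb P$-a.e.\ on that interval. This follows from Lebesgue's differentiation theorem applied to $\E[1\wedge|\mathcal Z_1(s)-\mathcal Z_2(s)|]$.

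\begin{lemm}\label{chain}
Let $\rho$ satisfy \eqref{Dini}. Suppose that for each $\tau\in[S,T)$ there are $\tau'\in(\tau,T)$ and $C_\tau$ such that
\[
\|Z(t,\cdot)-Z(t',\cdot)\|_{2,2;[t',T]}\le C_\tau\rho(t'-t),\qquad\tau\le t\le t'\le\tau'.
\]
Then $\Diag[Z]$ exists and has $(\mathrm D_2)$ at every $t\in[S,T)$.
\end{lemm}

\begin{proof}
For $s\in[\tau,\tau')$ put $Z_k(s)=Z(\tau+2^{-k}\lfloor2^k(s-\tau)\rfloor,s)$. Let $I=[t,t+\ep)\subset[\tau,\tau')$ with $2^{-j-1}<\ep\le2^{-j}$. For $k\ge j$, the interval $I$ meets at most $2^{k-j+1}$ grid intervals of length $2^{-k}$. Hence
\[
\|Z_{k+1}-Z_k\|_{2,2;I}\le C_\tau2^{(k-j+1)/2}\rho(2^{-k}),\qquad
\|Z(t,\cdot)-Z_j\|_{2,2;I}\le C_\tau\sqrt2\,\rho(2^{-j}).
\]
By \eqref{Dini}, $\sum_k2^{k/2}\rho(2^{-k})<\infty$. So $Z_k$ converges to a process $\mathcal Z^\tau$ on $[\tau,\tau')$, and
\[
\|Z(t,\cdot)-\mathcal Z^\tau\|_{2,2;I}\le C\sqrt\ep\sum_{k\ge j}2^{k/2}\rho(2^{-k})=o(\sqrt\ep).
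\]
The Cauchy--Schwarz inequality gives $(\mathrm D_2)$ at every $t\in[\tau,\tau')$. The processes $\mathcal Z^\tau$ agree on overlaps, and countably many of the intervals $[\tau,\tau')$ cover $[S,T)$. They therefore patch together.
\end{proof}

The second criterion requires no continuity in $t$. A map $\Theta$ from $[S,T]$ to a Banach space is called \emph{nuclear} if
\[
\Theta(t)=\sum_{i\ge1}c_i(t)\Theta_i\ \text{ for every }t,\qquad c_i\text{ Borel},\quad|c_i|\le1,\quad\sum_i\|\Theta_i\|<\infty.
\]
The infimum of the last sum over all such representations is its \emph{nuclear norm}. Let $\mathbb B_a$ be the space of progressive processes with $\int_S^T\|\Theta(s)\|_a\,ds<\infty$.

\begin{lemm}\label{nuc}
Let $Z(t,\cdot)$ be the restriction to $[t,T]$ of $\Theta(t)$, where $\Theta$ is nuclear in $\mathbb B_a$. Then $\Diag[Z]$ exists. At almost every $t$ it has $(\mathrm D_a)$, and $\int_t^{t+\ep}\|Z(t,s)\|_a\,ds=O(\ep)$.
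\end{lemm}

\begin{proof}
Put $\mathcal Z(s)=\sum_ic_i(s)\Theta_i(s)$ and $n_i(s)=\|\Theta_i(s)\|_a$. The $\ell^1$-valued functions $(n_i)_i$ and $(c_in_i)_i$ are Bochner integrable. For almost every $s\ge t$ we have $\|Z(t,s)\|_a\le\sum_in_i(s)$ and
\[
\|Z(t,s)-\mathcal Z(s)\|_a\le\sum_i|n_i(s)-n_i(t)|+\sum_i|c_i(s)n_i(s)-c_i(t)n_i(t)|.
\]
Both assertions hold at every common Lebesgue point $t$ of these two functions.
\end{proof}

\subsection{Standard estimates for BSDEs}

Let $a\ge2$. A backward stochastic differential equation (BSDE) with terminal value $\psi\in L^a$ and a uniformly Lipschitz generator $g$ with $\|g(\cdot,0,0)\|_{a,1}<\infty$ has a unique $L^a$-solution; see \cite{Zhang} or \cite[Lemma 2.9]{Ham}. We use the accompanying estimate in the following form. If a square-integrable pair satisfies $Y(s)=\psi+\int_s^Tg(r)\,dr-\int_s^TZ(r)\,dW(r)$ on $[S,T]$ with $|g|\le g_0+L(|Y|+|Z|)$, then
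\begin{equation}\label{apriori}
\big\|\sup_s|Y(s)|\big\|_a+\|Z\|_{a,2}\le C\big(\|\psi\|_a+\|g_0\|_{a,1}\big),\qquad C=C(a,L,T).
\end{equation}
Applied to a difference of solutions, this is the usual stability estimate.

\section{EBSVIEs with measurable data}\label{secE}

Consider, for $S\le t\le s\le T$,
\begin{equation}\label{EBSVIE}
Y(t,s)=\psi(t)+\int_s^Tg(t,r,Y(r,r),Y(t,r),Z(t,r))\,dr-\int_s^TZ(t,r)\,dW(r).
\end{equation}

\begin{assum}\label{A1}
The field $\psi$ is Borel$\,\otimes\,\mathcal F_T$-measurable. The generator $g(t,s,\omega,\eta,y,z)$ is jointly measurable, with the progressive $\sigma$-field in $(s,\omega)$, and uniformly Lipschitz in $(\eta,y,z)$. For all $a<\infty$,
$\sup_t(\|\psi(t)\|_a+\|g(t,\cdot,0,0,0)\|_{a,1})<\infty$.
\end{assum}

\begin{theo}\label{wp}
Under Assumption \ref{A1}, there is a unique jointly measurable pair that solves \eqref{EBSVIE} for every $t$ and satisfies
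\[
\sup_t\Big(\big\|\sup_s|Y(t,s)|\big\|_a+\|Z(t,\cdot)\|_{a,2}\Big)<\infty\quad\text{for all }a<\infty.
\]
The process $Y(s,s)$ has a modification in $\mathcal M$. At almost every $t$, this modification has $(\mathrm D_a)$ with respect to $Y$ for all $a<\infty$.
\end{theo}

\begin{proof}
We adapt the weighted-norm argument of \cite[Theorem 3.4]{Ham}. Fix $a\ge2$ and set $g=0$ for $r<t$. Given a progressive $\eta$ with $\sup_s\|\eta(s)\|_a<\infty$, solve for each $t$ the BSDE obtained by replacing $Y(r,r)$ with $\eta(r)$.

The Picard iterates, and hence the solution, are Borel functions of $t$ with values in a separable Banach space of processes. Approximate such a function uniformly, at a geometric rate, by countably-valued Borel functions. The Borel--Cantelli lemma then gives a jointly measurable field which is a version of it for every $t$. The measurable adapted process $Y(t,t)$ has a progressive modification $\Phi\eta$.

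By \eqref{apriori}, $\|\Phi\eta(t)-\Phi\eta'(t)\|_a\le C\int_t^T\|\eta(r)-\eta'(r)\|_a\,dr$. So $\Phi$ is a contraction for the norm $\sup_te^{\beta t}\|\eta(t)\|_a$ when $\beta$ is large. By uniqueness, its fixed point does not depend on $a$. Finally, $s\mapsto Y(t,s)$ is continuous in $L^a$, so $(\mathrm D_a)$ holds at every Lebesgue point of $s\mapsto Y(s,s)\in L^a$.
\end{proof}

We now show that, for linear equations, regularity in a finite-dimensional space variable can replace regularity in $t$. A \emph{H\"older field} is a field $\phi(t,s,V(s))$, where $V\in\mathcal M$ takes values in a set $\mathcal O\subset\R^D$ and $\phi$ is a real Borel function satisfying, for some $L$ and $\alpha\in(0,1]$,
\[
|\phi(t,s,x)|\le L(1+|x|)^L,\qquad|\phi(t,s,x)-\phi(t,s,x')|\le L(1+|x|+|x'|)^L|x-x'|^\alpha .
\]

\begin{theo}\label{lin}
Suppose that the generator of \eqref{EBSVIE} has the form
\[
\big(M_0(r)+\gamma(t,r)M_1(r)\big)\binom yz+\sum_{i=1}^l\varphi_i(t,r)F_i(r).
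\]
Here $M_0,M_1$ are bounded progressive matrices, $F_i\in\mathcal M$, the $\varphi_i$ are H\"older fields, and $\gamma$ is a H\"older field whose process $V$ is bounded. Suppose also that the components of $\psi(t)$ are H\"older fields evaluated at $s=T$. Then the conclusions of Lemma \ref{nuc} hold for $Z$ with some $a\in(1,2]$.
\end{theo}

\begin{proof}
Extend the fields by zero to $r<t$ and solve the equations on $[S,T]$. Choose $a\in(1,2]$ whose conjugate exponent satisfies $a'>D/\alpha$ for all the fields involved.

\emph{Step 1: dyadic expansion of a H\"older field.} For each half-open dyadic cube $\Box$ of side $2^{-k}$, $k\ge0$, that meets $\mathcal O$, choose $x_\Box\in\Box\cap\mathcal O$. Telescoping along the cubes containing $x\in\mathcal O$ gives
\[
\phi(t,s,x)=\sum_\Box c_\Box(t,s)\lambda_\Box\1_\Box(x),\qquad\lambda_\Box=C2^{-k\alpha}(1+|x_\Box|)^L,
\]
with $c_\Box$ Borel and $|c_\Box|\le1$. The cubes of level $k$ are disjoint, and the sum of $(1+|x_\Box|)^{-D-1}$ over them is at most $C2^{kD}$. For any random variable $F$, H\"older's inequality on each level therefore yields
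\begin{equation}\label{cubes}
\sum_\Box\lambda_\Box\|\1_\Box(V(s))F\|_a\le C\sum_{k\ge0}2^{-k(\alpha-D/a')}\big\|(1+|V(s)|)^{L+D+1}F\big\|_a .
\end{equation}
The series on the right converges by the choice of $a$.

\emph{Step 2: the solution operator.} Give $\mathbb B_a$ the norm $[\Theta]_\beta=\int_S^Te^{\beta s}\|\Theta(s)\|_a\,ds$. For an $\mathcal F_T$-measurable $F\in L^a$, write $F=\E_S[F]+\int_S^T\zeta\,dW$ and set
\[
(\mathcal R_rF)(s)=\1_{[S,r]}(s)\,(\E_s[F],\zeta(s)).
\]
Since $1<a\le2$, the inequalities of Minkowski, Burkholder--Davis--Gundy and Doob give $(\int\|\zeta(s)\|_a^2ds)^{1/2}\le\|\zeta\|_{a,2}\le C\|F\|_a$. Hence
\[
[\mathcal R_rF]_\beta\le C\beta^{-1/2}e^{\beta r}\|F\|_a,
\]
and $\mathcal R_rF$ is jointly continuous in $(r,F)$. For $g\in\mathbb B_a$ put $\mathcal Rg=\int_S^T\mathcal R_rg(r)\,dr$. The BSDE with terminal value $\psi$ and drift $g$ has the solution $(Y,Z)=\mathcal R_T\psi+\mathcal Rg$.

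Let $\varphi$ be a H\"older field and $F$ a progressive process. We claim that $t\mapsto\mathcal R(\varphi(t,\cdot)F)$ has nuclear norm at most
\begin{equation}\label{nucbound}
C\beta^{-1/2}\big[(1+|V|)^{L+D+1}F\big]_\beta
\end{equation}
whenever this is finite. By Step 1, this map equals
\[
\sum_\Box\int_S^Tc_\Box(t,r)\Xi_\Box(r)\,dr,\qquad\Xi_\Box(r)=\lambda_\Box\mathcal R_r\big(\1_\Box(V(r))F(r)\big),
\]
and $\sum_\Box\int[\Xi_\Box(r)]_\beta\,dr$ is bounded by \eqref{nucbound}. Telescoping a rapidly convergent sequence of simple functions, we can write $\Xi_\Box=\sum_i\1_{A_i}\Theta_i$ a.e., with $|A_i|>0$ and $\sum_i|A_i|[\Theta_i]_\beta\le2\int[\Xi_\Box(r)]_\beta\,dr$. Then
\[
\int_S^Tc_\Box(t,r)\Xi_\Box(r)\,dr=\sum_i\Big(\frac1{|A_i|}\int_{A_i}c_\Box(t,r)\,dr\Big)|A_i|\Theta_i,
\]
which proves the claim. By \eqref{cubes}, $t\mapsto\mathcal R_T\psi(t)$ is also nuclear. Hence so is
\[
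\Theta^0(t):=\mathcal R_T\psi(t)+\sum_i\mathcal R(\varphi_i(t,\cdot)F_i).
\]

\emph{Step 3: iteration.} Put $\mathcal L_t\Theta=\mathcal R((M_0+\gamma(t,\cdot)M_1)\Theta)$. The process $V$ in $\gamma$ is bounded. So by \eqref{nucbound}, for large $\beta$ and every $\Theta\in\mathbb B_a$, the map $t\mapsto\mathcal L_t\Theta$ has nuclear norm at most $[\Theta]_\beta/2$. In particular each $\mathcal L_t$ is a contraction, and
\[
(Y(t,\cdot),Z(t,\cdot))=\sum_{j\ge0}\mathcal L_t^j\Theta^0(t).
\]
Applying the same bound to each term of a nuclear representation shows that the nuclear norm of the $j$-th summand is at most $2^{-j}$ times that of $\Theta^0$. The sum is therefore nuclear, and Lemma \ref{nuc} applies.
\end{proof}

\section{The time-inconsistent control problem}\label{secmain}

Let $U$ be a separable metric space and $\kappa:U\to[0,\infty)$ a continuous function. A progressive $U$-valued process $u$ is \emph{admissible} if $\kappa(u)\in\mathcal M$. The choice $\kappa=0$ gives the controls of \cite{Ham}, and $\kappa(u)=|u|$ suits linear-quadratic problems. The state takes values in $\R^n$ and the cost is real. We fix a constant $L$ and a bounded modulus $\varpi$. The next two assumptions are in force from now on.

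\begin{assum}\label{A2}
Each $\varphi\in\{b,\sigma\}$ is Borel, continuous in $u$ and $C^2$ in $x$. Moreover,
\[
|\varphi(s,u,0)|\le L(1+\kappa(u)),\qquad|\varphi_x|+|\varphi_{xx}|\le L,
\]
and $\varphi_{xx}$ has modulus $\varpi$ in $x$.
\end{assum}

\begin{assum}\label{A3}
The functions $h$ and $f$ are Borel and $C^2$ in $x$ and $(x,y,z)$ respectively, and $f$ is continuous in $u$. The Hessians $h_{xx}$ and $D^2f$ have modulus $\varpi$ in $x$ and $(x,y,z)$ respectively, and
\begin{gather*}
|h(t,0)|+|h_x(t,0)|+|h_{xx}|+|f_y|+|f_z|+|D^2f|\le L,\\
|f(t,s,u,0,0,0)|^{1/2}+|f_x(t,s,u,0,0,0)|\le L(1+\kappa(u)).
\end{gather*}
\end{assum}

These assumptions impose no continuity in $t$. Initial states are required to have moments of all orders. Then \eqref{SDE} is well posed, and so is \eqref{cost} by Theorem \ref{wp}. Fix an initial condition $(t_0,x_{t_0})$ and an admissible control $\hat u$. Denote the corresponding solutions by $\hat X,\hat Y,\hat Z$, and put $\hat Y(s)=\hat Y(s,s)$. For an admissible $v$, let $u^{\tau,\ep}$ equal $v$ on $[\tau,\tau+\ep)$ and $\hat u$ afterwards.

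\begin{defi}[{cf.\ \cite[Definition 4.1]{Ham}}]
The control $\hat u$ is an \emph{equilibrium at} $\tau\in[t_0,T)$ if
\[
\liminf_{\ep\downarrow0}\frac1\ep\E\Big[\chi\big(J(\tau,\hat X(\tau);u^{\tau,\ep})-J(\tau,\hat X(\tau);\hat u)\big)\Big]\ge0
\]
for all admissible $v$ and all bounded $\mathcal F_\tau$-measurable $\chi\ge0$. It is an \emph{open-loop equilibrium control} if this holds at every $\tau\in[t_0,T)$.
\end{defi}

Below, $b,\sigma$ and their derivatives are evaluated at $(s,\hat u(s),\hat X(s))$ when no argument is shown. Similarly, $f(t,s)$ and its derivatives are evaluated at $(t,s,\hat u(s),\hat X(s),\hat Y(s),\hat Z(t,s))$. For $\varphi=b,\sigma$ and $v\in U$, put $\delta\varphi=\varphi(s,v,\hat X(s))-\varphi(s,\hat u(s),\hat X(s))$.

The adjoint processes $(p,q)(t,s)$ and $(P,Q)(t,s)$ solve, in the variable $s\in[t,T]$,
\begin{equation}\label{adj}
\begin{aligned}
dp&=-k\,ds+q\,dW,&p(t,T)&=h_x(t,\hat X(T)),\\
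dP&=-K\,ds+Q\,dW,&P(t,T)&=h_{xx}(t,\hat X(T)),
\end{aligned}
\end{equation}
where
\begin{align*}
k&=b_x^\top p+\sigma_x^\top q+f_zB_1+f_y\,p(s,s)+f_x,\\
K&=b_x^\top P+Pb_x+\sigma_x^\top P\sigma_x+\sigma_x^\top Q+Q\sigma_x+b_{xx}^\top p+\sigma_{xx}^\top q\\
&\qquad+f_zB_2+f_yP(s,s)+\Pi\,D^2f\,\Pi^\top,\\
B_1&=\sigma_x^\top p+q,\qquad B_2=\sigma_{xx}^\top p+P\sigma_x+\sigma_x^\top P+Q,\qquad\Pi=[I_n,\,p(s,s),\,B_1].
\end{align*}
Here $b_{xx}^\top p=\sum_ip^ib^i_{xx}$, and likewise for $\sigma$. Theorem \ref{wp} applies first to $(p,q)$ and then to $(P,Q)$. By uniqueness, $P$ and $Q$ are symmetric. Define
\begin{align*}
G(t,s,v)={}&\la p(t,s),\delta b\ra+\la q(t,s),\delta\sigma\ra+\tfrac12\la P(t,s)\delta\sigma,\delta\sigma\ra\\
&+f\big(t,s,v,\hat X(s),\hat Y(s),\hat Z(t,s)+\la p(t,s),\delta\sigma\ra\big)-f(t,s).
\end{align*}

\begin{theo}\label{limit}
For every $\tau\in[t_0,T)$ and every admissible $v$,
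\begin{equation}\label{expansion}
\Big\|J(\tau,\hat X(\tau);u^{\tau,\ep})-J(\tau,\hat X(\tau);\hat u)-\E_\tau\int_\tau^{\tau+\ep}G(\tau,s,v(s))\,ds\Big\|_2=o(\ep).
\end{equation}
The control $\hat u$ is an equilibrium at $\tau$ if and only if
\begin{equation}\label{regret}
\E\int_\tau^{\tau+\ep}G(\tau,s,v(s))^-\,ds=o(\ep)\quad\text{for every admissible }v.
\end{equation}
\end{theo}

When $\Diag[q]$ and $\Diag[\hat Z]$ exist, the $\mathcal H$-function is
\begin{align*}
\mathcal H(s,v)={}&\la p(s,s),b(s,v,\hat X(s))\ra+\la\Diag[q](s),\sigma(s,v,\hat X(s))\ra+\tfrac12\la P(s,s)\delta\sigma,\delta\sigma\ra\\
&+f\big(s,s,v,\hat X(s),\hat Y(s),\Diag[\hat Z](s)+\la p(s,s),\delta\sigma\ra\big),
\end{align*}
and the pointwise condition of \cite{Ham} reads
\begin{equation}\label{MP}
\mathcal H(s,v)\ge\mathcal H(s,\hat u(s))\quad\text{for all }v\in U,\qquad ds\otimes d\mathbb P\text{-a.e.}
\end{equation}
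We give two alternative hypotheses under which \eqref{MP} characterizes equilibria. Put $\Lambda=(1+\kappa(u)+|x|+|y|)^2$.

\begin{assum}[time modulus $\rho$]\label{A4}
For each $\tau\in[0,T)$ there are $\tau'\in(\tau,T)$ and $L_\tau$ with the following property. For $\tau\le t\le t'\le\tau'$ and $s\in[t',T]$, writing $\Delta\varphi=\varphi(t,\cdot)-\varphi(t',\cdot)$,
\begin{align*}
|\Delta h|+|\Delta h_x|&\le L_\tau\,\rho(t'-t)(1+|x|)^2,\\
|\Delta f|+|\Delta f_x|+|\Delta f_y|&\le L_\tau\big(\nu_{t,t'}(s)\Lambda+\rho(t'-t)|z|\big),\\
|\Delta f_z|&\le L_\tau\,\rho(t'-t)(\Lambda+|z|).
\end{align*}
Here $\nu_{t,t'}\ge0$ is a Borel function with $\int_{t'}^T\nu_{t,t'}\,ds\le\rho(t'-t)$, and $\nu_{t,t'}(t')\to0$ as $t'\downarrow t$.
\end{assum}

\begin{assum}[affine dependence on $z$]\label{A5}
We have $U\subset\R^\ell$, $\kappa(u)=|u|$ and $f=f_0(t,s,u,x,y)+\gamma(t,s,u)z$. Either $U$ is bounded or $\gamma$ does not depend on $u$. For some $\alpha\in(0,1]$, each $\varphi\in\{f_0,\partial_xf_0,\partial_yf_0,\gamma\}$ satisfies
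\[
|\varphi(t,s,u,x,y)-\varphi(t,s,u',x,y)|\le L(1+|u|+|u'|+|x|+|y|)^L|u-u'|^\alpha.
\]
For each $t$, $|f(t,s,\cdot)-f(s,s,\cdot)|\le o(1)(\Lambda+|z|)$ as $s\downarrow t$, uniformly in $(u,x,y,z)$.
\end{assum}

The last requirement ties the values $f(s,s,\cdot)$ in $\mathcal H$ to the problem, whose cost does not depend on them. Apart from it, Assumption \ref{A5} allows arbitrary measurable dependence on $t$.

\begin{theo}\label{main}
\begin{enumerate}
\item[(i)] Let Assumption \ref{A4} hold with a modulus $\rho$ satisfying \eqref{Dini}. Then $\Diag[q]$ and $\Diag[\hat Z]$ exist, and $\hat u$ is an open-loop equilibrium control if and only if \eqref{MP} holds.
\item[(ii)] Let Assumption \ref{A5} hold. Then $\Diag[q]$ and $\Diag[\hat Z]$ exist, and $\hat u$ is an equilibrium at almost every $\tau$ if and only if \eqref{MP} holds. In particular, every open-loop equilibrium control satisfies \eqref{MP}.
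\end{enumerate}
\end{theo}

\begin{theo}\label{sharp}
Let $\rho$ be a concave modulus. In each case below there are a problem and a control $\hat u$ with the stated properties. The problem has $n=1$, a compact $U$, and an $f$ that is independent of $(y,z)$ and smooth in $x$. It satisfies Assumptions \ref{A2}--\ref{A4}. It also satisfies every hypothesis of \cite{Ham} except differentiability in $t$, with a constant multiple of $\rho$ as the modulus in $t$.
\begin{enumerate}
\item[(i)] If \eqref{Dini} fails, $U=[0,1]^2$ and $\hat u$ is an open-loop equilibrium control, but \eqref{MP} is false whatever finite values are substituted for the four diagonal processes in $\mathcal H$.
\item[(ii)] If \eqref{Dini} fails, $U=[0,1]^2$, the diagonals exist and \eqref{MP} holds, but $\hat u$ is not an open-loop equilibrium control. Here $f$ is $C^\infty$ in $t$ except at one point.
\item[(iii)] If $\limsup_{r\downarrow0}\rho(r)/\sqrt r=\infty$, the coefficients are $C^\infty$ in $(u,x)$, Assumption \ref{A5} and \eqref{MP} hold, but $\hat u$ is not an open-loop equilibrium control.
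\end{enumerate}
\end{theo}

\begin{rem}
\begin{enumerate}
\item[(i)] Assumptions 4 and 5(i)--(ii) of \cite{Ham} imply our Assumptions \ref{A2} and \ref{A3} with $\kappa=0$. Assumption 5(iii) there implies our Assumption \ref{A4} with the same modulus and $\nu_{t,t'}\equiv\rho(t'-t)/T$. Assumption 5(iv) there implies it with $\rho(r)=r$. Thus Theorem \ref{main}(i) contains \cite[Theorem 4.4]{Ham}. By Theorem \ref{sharp}, for concave $\rho$, Assumption 5(iv) can be dropped exactly when \eqref{Dini} holds.
\item[(ii)] Let $f=\lambda(s-t)f_1(s,u,x,y)+f_2(s,u,x,y,z)$, where $f_1,f_2$ satisfy Assumption \ref{A3} and $\lambda$ has bounded variation and is continuous at $0$. Then $f$ satisfies Assumption \ref{A4} with $\rho(r)=r$, because $\int_{t'}^T|\lambda(s-t)-\lambda(s-t')|\,ds\le(t'-t)\mathrm{Var}(\lambda)$. The terminal cost $\lambda(T-t)h_0(x)$ is allowed if $\lambda$ is Lipschitz on some interval $[r',r]$ for each $r>0$. Examples are $\lambda(r)=\exp(-r^\alpha)$ for any $\alpha>0$ and the quasi-hyperbolic discount $\1_{[0,\delta]}+\beta\1_{(\delta,\infty)}$.
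\item[(iii)] Theorem \ref{sharp} also limits Theorem \ref{main}(ii). By part (i), H\"older continuity in $u$ cannot be replaced by continuity. By part (iii), ``almost every'' cannot be replaced by ``every''. We do not know whether Theorem \ref{main}(ii) extends to generators that are nonlinear in $z$.
\end{enumerate}
\end{rem}

\section{Proofs of Theorems \ref{limit} and \ref{main}: Variational methods}\label{secvar}

Fix $\tau$ and an admissible $v$, and put $E=[\tau,\tau+\ep)$. Let $X^\ep,Y^\ep,Z^\ep$ correspond to $u^{\tau,\ep}$ and the initial condition $(\tau,\hat X(\tau))$, and set $\xi=X^\ep-\hat X$. Define
\begin{align*}
m(s)&=1+\kappa(v(s))+\kappa(\hat u(s))+|\hat X(s)|+|\hat Y(s)|+|p(s,s)|+|P(s,s)|,\\
\Gamma(t,s)&=m(s)+|\hat Z(t,s)|+|q(t,s)|+|Q(t,s)|.
\end{align*}
Then $m\in\mathcal M$ and $\sup_t\|\Gamma(t,\cdot)\|_{a,2}<\infty$ for all $a$. We use two generic symbols, both of which may depend on $(t,\ep)$.
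\begin{itemize}
\item $N$ is a nonnegative random variable bounded in every $L^a$, uniformly in $(t,\ep)$.
\item $\theta$ is a uniformly bounded nonnegative process that, for each fixed $t$, tends to $0$ in measure as $\ep\downarrow0$.
\end{itemize}
We have $|\delta b|+|\delta\sigma|\le Cm$, so the standard SDE estimate gives the first of the bounds
\begin{equation}\label{basic}
\sup_s|\xi(s)|\le\sqrt\ep N,\qquad\sup_s\big(|p(t,s)|+|P(t,s)|\big)\le N,\qquad|G(t,s,v(s))|\le Nm\Gamma.
\end{equation}
The other two follow from Theorem \ref{wp} and Assumption \ref{A3}.

\begin{proof}[Proof of Theorem \ref{limit}]
For $\tau\le t\le s\le T$ put
\[
\eta(t,s)=\la p(t,s),\xi(s)\ra+\tfrac12\la P(t,s)\xi(s),\xi(s)\ra,
\]
and write its It\^o differential in $s$ as $A\,ds+B\,dW$. Let $\bar Y=Y^\ep-\hat Y-\eta$ and $\bar Z=Z^\ep-\hat Z-B$. By Lemma \ref{taylor} and the Lipschitz continuity of $f$ in $(y,z)$,
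\begin{equation}\label{bar}
\bar Y(t,s)=R_T(t)+\int_s^T\big\{G(t,r,v(r))\1_E(r)+R(t,r)+R'(t,r)\big\}dr-\int_s^T\bar Z(t,r)\,dW(r),
\end{equation}
where
\begin{gather*}
|R_T|\le\varpi(|\xi(T)|)|\xi(T)|^2,\qquad|R|\le N\big(\sqrt\ep\,m\Gamma\1_E+\ep\theta\Gamma^2\big),\\
|R'(t,r)|\le L\big(|\bar Y(r,r)|+|\bar Z(t,r)|\big).
\end{gather*}
Put $e_\ep(t)=\|R_T(t)\|_2+\|R(t,\cdot)\|_{2,1}$. H\"older's inequality gives
\begin{gather*}
e_\ep(t)\le C\ep\big(\|\varpi(|\xi(T)|)\|_4+\|\Gamma(t,\cdot)\1_E\|_{8,2}+\|\theta\Gamma(t,\cdot)^2\|_{4,1}\big),\\
\|G(t,\cdot,v)\1_E\|_{2,1}\le C\sqrt\ep\,\|\Gamma(t,\cdot)\1_E\|_{8,2}.
\end{gather*}
Thus $e_\ep(t)/\ep$ is uniformly bounded and tends to $0$ for each $t$. By dominated convergence, $\int_\tau^Te_\ep(t)\,dt=o(\ep)$. This step is what makes continuity in $t$ unnecessary.

Let $y(t)=\|\bar Y(t,t)\|_2$. Applying \eqref{apriori} to \eqref{bar} on $[s,T]$, we obtain
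\begin{equation}\label{barest}
\|\bar Y(t,s)\|_2+\|\bar Z(t,\cdot)\|_{2,2;[s,T]}\le C\Big(e_\ep(t)+\|G(t,\cdot,v)\1_E\|_{2,1;[s,T]}+\int_s^Ty(r)\,dr\Big).
\end{equation}
With $s=t$ this gives $y(t)\le C(e_\ep(t)+\sqrt\ep\1_E(t)+\int_t^Ty\,dr)$. Gronwall's inequality yields $\int_\tau^Ty\,dt=o(\ep)$. Now use \eqref{barest} with $t=\tau$, first for $s=\tau+\ep$ and then for $s=\tau$:
\[
\|\bar Y(\tau,\tau+\ep)\|_2=o(\ep),\qquad\|\bar Z(\tau,\cdot)\|_{2,2}=o(\sqrt\ep).
\]
Hence $\|R'(\tau,\cdot)\|_{2,1;E}=o(\ep)$. By \eqref{bar},
\[
\bar Y(\tau,\tau)=\E_\tau\Big[\bar Y(\tau,\tau+\ep)+\int_E\big\{G(\tau,s,v(s))+R(\tau,s)+R'(\tau,s)\big\}ds\Big].
\]
Since $\xi(\tau)=0$, the left side is the difference of the two costs. This proves \eqref{expansion}.

By \eqref{expansion}, condition \eqref{regret} implies equilibrium at $\tau$. Conversely, given $v$, let $v'(s)=v(s)$ where $G(\tau,s,v(s))<0$ and $v'(s)=\hat u(s)$ elsewhere. This control is admissible, and $G(\tau,s,v'(s))=-G(\tau,s,v(s))^-$. The equilibrium inequality for $v'$ and $\chi=1$ gives \eqref{regret}.
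\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first construct the diagonals. In case (i), Lemmas \ref{stab} and \ref{chain} show that $\Diag[q]$ and $\Diag[\hat Z]$ exist and have $(\mathrm D_2)$ at every $\tau$. By Lemma \ref{stab}, $p(s,s)$ and $P(s,s)$ also have $(\mathrm D_2)$ at every $\tau$.

In case (ii), $h$, $h_x$, $f_0$, $f_x$ and $f_y$ give H\"older fields with $V=(\hat u,\hat X,\hat Y)$. The function $\gamma$ gives one with $V=\hat u$ bounded or with $V=0$. Regard $\hat Y(s)$ and $p(s,s)$ as given processes in $\mathcal M$. Theorem \ref{lin} then applies to \eqref{cost}. It also applies to the first equation in \eqref{adj}, with $M_0=(b_x^\top,\sigma_x^\top)$ and $M_1=(\sigma_x^\top,I_n)$. Together with Theorem \ref{wp}, this shows that all four diagonals have $(\mathrm D_a)$, for some $a>1$, at almost every $\tau$.

Put $\mathcal G(s,v)=\mathcal H(s,v)-\mathcal H(s,\hat u(s))$. In $G(\tau,s,v(s))$, first replace $f(\tau,s,\cdot)$ by $f(s,s,\cdot)$, and then replace each of the four processes by its diagonal. For $s\in E$ and small $\ep$ we obtain
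\begin{align*}
|G(\tau,s,v(s))-\mathcal G(s,v(s))|\le{}&Cm^2\big(|p(\tau,s)-p(s,s)|+|P(\tau,s)-P(s,s)|\\
&\quad+|q(\tau,s)-\Diag[q](s)|+|\hat Z(\tau,s)-\Diag[\hat Z](s)|\big)\\
&+o(1)m^2+c_\ep\big(|\hat Z(\tau,s)|+m|p(\tau,s)|\big).
\end{align*}
In case (i), $c_\ep=C\rho(\ep)=o(\sqrt\ep)$ and $\E\int_E|\hat Z(\tau,s)|ds=O(\sqrt\ep)$. In case (ii), $c_\ep=o(1)$ and the same integral is $O(\ep)$ for almost every $\tau$, by Theorem \ref{lin}. H\"older's inequality now gives
\begin{equation}\label{swap}
\E\int_\tau^{\tau+\ep}|G(\tau,s,v(s))-\mathcal G(s,v(s))|\,ds=o(\ep)\quad\text{for every admissible }v.
\end{equation}
This holds at every $\tau$ in case (i), and outside a null set independent of $v$ in case (ii).

If \eqref{MP} holds, then \eqref{swap} implies \eqref{regret}. So $\hat u$ is an equilibrium at every $\tau$ at which \eqref{swap} holds.

Conversely, suppose that $\hat u$ is an equilibrium at almost every $\tau$, and take a constant control $v\in U$. By \eqref{regret} and \eqref{swap},
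\[
\int_\tau^{\tau+\ep}\E[1\wedge\mathcal G(s,v)^-]\,ds=o(\ep)\quad\text{for almost every }\tau.
\]
Lebesgue's differentiation theorem gives $\mathcal G(\cdot,v)\ge0$ a.e. Since $U$ is separable and $\mathcal G$ is continuous in $v$, \eqref{MP} follows.
\end{proof}

\section{Proof of Theorem \ref{sharp}: Counterexamples}\label{secex}

\subsection{The common model}

Take $T=3$, $t_0=0$, $x_0=0$ and $b=h=0$. Write $u=(u_1,w)$ with $u_1\in[0,1]$ and $w$ in a compact cube. Set
\[
\sigma(s,u,x)=u_1^2\,\1_{[1,2)}(s),\qquad f(t,s,u,x)=\Psi(t,w)\sin x\;\1_{[2,3]}(s)-\mu u_1\1_{[1,2)}(s).
\]
Here $\mu\in\{0,1\}$, and $\Psi$ is continuous with $|\Psi(t,w)-\Psi(t',w)|\le C\rho(|t-t'|)$. The model then satisfies all the hypotheses listed at the start of Theorem \ref{sharp}.

Let $\hat u_1\equiv0$. Let the second component of $\hat u$ be $0$ before time $2$ and an $\mathcal F_2$-measurable random variable $\hat w$ afterwards. Then $\hat X,\hat Y,\hat Z,P,Q$ vanish. For $t\le s\le2$ we have $p(t,s)=\E_s[\Psi(t,\hat w)]$. So $q(t,\cdot)$ is the martingale integrand of $\Psi(t,\hat w)$, and
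\begin{equation}\label{Gex}
G(t,s,v)=\big(q(t,s)v_1^2-\mu v_1\big)\1_{[1,2)}(s).
\end{equation}
In all three examples $q(t,s)=0$ for $s\notin[1,2)$.

\subsection{A multiscale construction}

Suppose that \eqref{Dini} fails. Let $d_k$ be the slope of the chord of $\rho$ over $[2^{-k-1},2^{-k}]$ for $k\ge0$, and let $d_{-1}=0$. By concavity, $c_k:=2^{-k}(d_k-d_{k-1})\ge0$. The function
\[
\tilde\rho(r)=\sum_{k\ge0}c_k\min(1,2^kr)
\]
interpolates $\rho$ linearly between the points $2^{-k}$ and is constant on $[1,\infty)$. Thus $\tilde\rho\le\rho$ everywhere, and $\tilde\rho\ge\rho/2$ on $[0,1]$. With $a_k:=2^{k/2}c_k$, we get
\begin{equation}\label{div}
\sum_kc_k=\rho(1)<\infty,\qquad4\sum_ka_k=\int_0^\infty\tilde\rho(r)r^{-3/2}\,dr=\infty.
\end{equation}

Fix a smooth $\phi:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $(-2,2)$. Let $I=[s_I,s_I+2^{-k})\subset[1,2)$ be a dyadic interval of level $k=k(I)$. Let $\vartheta_I$ be the first time after $s_I$ at which $|W-W(s_I)|=2^{-k/2}$. Define
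\[
\phi_I(t)=\phi(2^k(t-s_I)),\qquad\eta_I(s)=\1_I(s)\1_{\{s<\vartheta_I\}},\qquad\hat e_I=2^{k/2}\int_I\eta_I\,dW\in[-1,1].
\]
Note that $\phi_I(t)=1$ whenever $s\in I$ and $0\le s-t\le2^{-k}$.

Let $\mathcal J$ be an infinite family of such intervals. For $e$ in the Hilbert cube $[-1,1]^{\{0\}\cup\mathcal J}$, put
\[
F(t,e)=e_0+\sum_{I\in\mathcal J}c_{k(I)}\phi_I(t)e_I.
\]
At each $t$, at most four functions $\phi_I$ of a given level are nonzero. So $F$ is continuous, and $|F(t,e)-F(t',e)|\le C\tilde\rho(|t-t'|)$. By the Hahn--Mazurkiewicz theorem, there is a continuous surjection $\mathsf e$ from $[0,1]$ onto the Hilbert cube. It has the Borel right inverse $e\mapsto\min\mathsf e^{-1}(e)$.

Set $\Psi(t,w)=F(t,\mathsf e(w))$. Given $\hat e_0=\int_1^2\zeta_0\,dW\in[-1,1]$, use the right inverse to choose $\hat w$ with $\mathsf e(\hat w)=\hat e$. The series for $\Psi(t,\hat w)$ converges in $L^2$, so for $s\in[1,2)$,
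\begin{equation}\label{qex}
q(t,s)=\zeta_0(s)+\sum_{I\in\mathcal J}a_{k(I)}\phi_I(t)\eta_I(s).
\end{equation}

We need a lower bound for $\eta_I$. For $s\in[1,2)$, the process $\tilde W(r)=W(s)-W(s-r)$, $r\in[0,1]$, is a Brownian motion. If $s\in I$ and $k(I)=k$, then
\begin{equation}\label{chi}
\eta_I(s)\ge\chi_k:=\1\Big\{\max_{r\le2^{-k}}|\tilde W(r)|<\tfrac122^{-k/2}\Big\}.
\end{equation}
The joint law of $(\chi_k)_k$ does not depend on $s$. By scaling, $\E\chi_k=\pi_0$ for a constant $\pi_0>0$.

\subsection{The three examples}

\emph{(i)} Let $\mathcal J$ contain all the dyadic intervals, and take $\zeta_0=0$ and $\mu=1$. Put $S_j=\sum_{k\le j}a_k\chi_k$. For large $j$, the ratio $S_j/\sum_{k\le j}a_k$ lies in $[0,1]$ and has mean $\pi_0$. It is therefore at least $\pi_0/2$ with probability at least $\pi_0/2$. By \eqref{div}, $\mathbb P(S_\infty=\infty)\ge\pi_0/2$. This event belongs to the germ $\sigma$-field of $\tilde W$ at $0$, so it has probability $1$ by Blumenthal's law.

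For $1\le t\le s<2$ with $s-t\le2^{-j}$, \eqref{qex} and \eqref{chi} give $q(t,s)\ge S_j$. By \eqref{Gex},
\[
\E\sup_{v}G(t,s,v)^-\le\E\min(1,1/S_j)\longrightarrow0\qquad(j\to\infty).
\]
For $t\notin[1,2)$, $G(t,s,\cdot)$ vanishes when $s-t$ is small. So \eqref{regret} holds at every $\tau$, and $\hat u$ is an open-loop equilibrium control.

Now substitute arbitrary finite values for the diagonals, with $\mathsf q$ for $\Diag[q](s)$ and $\mathsf P$ for $P(s,s)$. For $s\in[1,2)$,
\[
\mathcal H(s,v)-\mathcal H(s,\hat u(s))=\mathsf qv_1^2+\tfrac12\mathsf Pv_1^4-v_1 .
\]
This is negative for small $v_1>0$, so \eqref{MP} fails.

\medskip
\emph{(ii)} Take $\mu=0$. For $l\ge1$, let $J_l=[1+2^{-l},1+2^{1-l})$, and use \eqref{div} to choose $n_l$ with $\sum_{k=l+2}^{n_l}a_k\ge1$. Let $\mathcal J$ consist of the dyadic intervals $I\subset J_l$ with $l+2\le k(I)\le n_l$, for all $l\ge1$. For such an interval, $\phi_I$ is supported in $[1+2^{-l-1},1+2^{2-l}]$. So $\phi_I(1)=0$, and the series defining $F$ is locally finite away from $t=1$.

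Put $D(s)=\sum_{I\in\mathcal J}a_{k(I)}\eta_I(s)$. For $s\in J_l$ we have $1\wedge D(s)\ge D(s)/\sum_{k=l+2}^{n_l}a_k$, and hence $\E[1\wedge D(s)]\ge\pi_0$ by \eqref{chi}. Let $\vartheta$ be the first time at which $|\int_1^\cdot(1\wedge D)\,dW|=1$, and take
\[
\zeta_0(s)=-(1\wedge D(s))\1_{\{s<\vartheta\}}.
\]
If $t\ne1$, then $q(t,s)=\zeta_0(s)+D(s)$ for all $s>t$ close enough to $t$. Thus $\Diag[q]=\zeta_0+D\ge0$, and \eqref{MP} holds. On the other hand, $q(1,s)=\zeta_0(s)$. For $v_1\equiv1$,
\[
\E\,G(1,s,v)^-\ge\pi_0-\mathbb P(\vartheta\le s)\longrightarrow\pi_0\qquad(s\downarrow1).
\]
So \eqref{regret} fails at $\tau=1$.

\medskip
\emph{(iii)} Take $\mu=0$, $w=(w_1,w_2)\in[-1,1]^2$ and $\Psi(t,w)=w_1+\rho(|t-1|)w_2$. Since $\rho$ is subadditive, $\Psi$ has the required modulus. Choose $r_l>0$ with $r_1\le1/2$, $r_{l+1}\le r_l/2$ and $\sum_lr_l/\rho(r_l)^2<\infty$. Define the square-integrable functions
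\[
g_1=\sum_l\1_{[1+r_l,1+2r_l)},\qquad g_2=\sum_l\rho(r_l)^{-1}\1_{[1+r_l,1+2r_l)}.
\]
Let $\vartheta$ be the first time at which one of $|\int_1^\cdot g_i\,dW|$, $i=1,2$, reaches $1$. Put $\hat w_1=-\int_1^{\vartheta\wedge2}g_1\,dW$ and $\hat w_2=\int_1^{\vartheta\wedge2}g_2\,dW$. Then
\[
q(t,s)=\big(\rho(|t-1|)g_2(s)-g_1(s)\big)\1_{\{s<\vartheta\}}.
\]
Setting $t=s$ in this formula gives a nonnegative process that has $(\mathrm D_1)$ at every $t\ne1$. So \eqref{MP} holds. But for $v_1\equiv1$,
\[
\frac1{2r_l}\E\int_1^{1+2r_l}G(1,s,v)^-\,ds\ge\tfrac12\mathbb P(\vartheta>1+2r_l)\longrightarrow\tfrac12 .
\]
So \eqref{regret} fails at $\tau=1$. \qed

\appendix
\section{Technical estimates}

We keep the notation of Section \ref{secvar}.

\begin{lemm}\label{taylor}
We have $|h(t,X^\ep(T))-h(t,\hat X(T))-\eta(t,T)|\le\varpi(|\xi(T)|)|\xi(T)|^2$, and
\begin{multline*}
f\big(t,s,u^{\tau,\ep}(s),X^\ep(s),\hat Y(s)+\eta(s,s),\hat Z(t,s)+B(t,s)\big)-f(t,s)+A(t,s)\\
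=G(t,s,v(s))\1_E(s)+R(t,s)
\end{multline*}
with $|R|\le N(\sqrt\ep\,m\Gamma\1_E+\ep\theta\Gamma^2)$.
\end{lemm}

\begin{proof}
The first assertion is Taylor's formula. For the second, write $\simeq$ for equality up to a term satisfying the bound claimed for $R$. Let $d\xi=b^\ep ds+\sigma^\ep dW$. For $\varphi=b,\sigma$, Assumption \ref{A2} and \eqref{basic} give
\[
\varphi^\ep=\delta\varphi\1_E+\varphi_x\xi+\tfrac12\varphi_{xx}[\xi,\xi]+r_\varphi,\qquad
|r_\varphi|\le C|\xi|\1_E+\varpi(|\xi|)|\xi|^2\le N(\sqrt\ep\1_E+\ep\theta).
\]
In particular, $|\varphi^\ep-\varphi_x\xi|\le N(m\1_E+\ep)$. By It\^o's formula,
\begin{align*}
A&=\la p,b^\ep\ra+\la q,\sigma^\ep\ra-\la k,\xi\ra+\la P\xi,b^\ep\ra+\tfrac12\la P\sigma^\ep,\sigma^\ep\ra+\la Q\xi,\sigma^\ep\ra-\tfrac12\la K\xi,\xi\ra,\\
B&=\la p,\sigma^\ep\ra+\la q,\xi\ra+\la P\xi,\sigma^\ep\ra+\tfrac12\la Q\xi,\xi\ra.
\end{align*}
Insert the expansions of $b^\ep,\sigma^\ep$ and the definitions of $k,K$. With
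\[
\mathcal T:=\la f_x+f_yp(s,s)+f_zB_1,\xi\ra+\tfrac12\big\la(f_yP(s,s)+f_zB_2+\Pi D^2f\Pi^\top)\xi,\xi\big\ra,
\]
we obtain
\begin{equation}\label{Aexp}
A\simeq\big(\la p,\delta b\ra+\la q,\delta\sigma\ra+\tfrac12\la P\delta\sigma,\delta\sigma\ra\big)\1_E-\mathcal T.
\end{equation}
Similarly, $B=\la p,\delta\sigma\ra\1_E+\zeta$, where
\[
\big|\zeta-\la B_1,\xi\ra-\tfrac12\la B_2\xi,\xi\ra\big|\le N(\sqrt\ep\,m\1_E+\ep\theta).
\]

Put $\Theta=(\hat X(s),\hat Y(s),\hat Z(t,s))$, $\pi=(0,0,\la p,\delta\sigma\ra)$ and $\mathsf w=(\xi,\eta(s,s),\zeta)$. Since $|B_1|+|B_2|\le N\Gamma$, and since $\sqrt\ep+\1_E$ is a process of type $\theta$,
\[
|\mathsf w|+|\Pi^\top\xi|\le N\sqrt\ep\,\Gamma,\qquad|\mathsf w-\Pi^\top\xi|\le N(\ep\Gamma+\sqrt\ep\,m\1_E)\le N\sqrt\ep\,\theta\Gamma.
\]
We suppress $(t,s)$ in $f$. Recall that $f_y$ and $f_z$ are bounded and that $f_x$ has linear growth. Adding $\mathsf w$ to the argument therefore changes $f(v,\Theta+\pi)$ and $f(\hat u,\Theta)$ by at most $N\sqrt\ep\,\Gamma$. Treating $s\in E$ and $s\notin E$ separately gives
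\begin{equation}\label{fexp}
f(u^{\tau,\ep},\Theta+\pi\1_E+\mathsf w)\simeq f(\hat u,\Theta+\mathsf w)+\big(f(v,\Theta+\pi)-f(\hat u,\Theta)\big)\1_E.
\end{equation}
Finally, $\varpi(|\mathsf w|)$ is of type $\theta$, so Taylor's formula gives
\[
f(\hat u,\Theta+\mathsf w)-f(\hat u,\Theta)\simeq\la Df,\mathsf w\ra+\tfrac12\la D^2f\,\Pi^\top\xi,\Pi^\top\xi\ra\simeq\mathcal T.
\]
Adding this to \eqref{Aexp} and \eqref{fexp} cancels $\mathcal T$ and proves the lemma.
\end{proof}

\begin{lemm}\label{stab}
Let Assumption \ref{A4} hold, and let $t_0\le\tau\le t\le t'\le\tau'$. Write $\Delta\hat Z=\hat Z(t,\cdot)-\hat Z(t',\cdot)$ on $[t',T]$, and similarly for the other processes. Then, for every $a\ge2$,
\begin{equation}\label{stabest}
\|\Delta\hat Z\|_{a,2}+\big\|\sup_s|\Delta p(s)|\big\|_a+\|\Delta q\|_{a,2}\le C\rho(t'-t),
\end{equation}
with $C$ independent of $t,t'$. Moreover, $\|P(t,t')-P(t',t')\|_2\to0$ as $t'\downarrow t$.
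\end{lemm}

\begin{proof}
Abbreviate $\rho=\rho(t'-t)$, $\nu=\nu_{t,t'}$ and $\Gamma=\Gamma(t,\cdot)$. In this proof $N$ is bounded in every $L^a$ uniformly in $(t,t')$. For each equation we compare the BSDEs with parameters $t$ and $t'$ on $[t',T]$ by \eqref{apriori}. The diagonal terms $\hat Y(s)$, $p(s,s)$ and $P(s,s)$ are the same in the two equations.

For the cost equation, the terminal values differ by at most $N\rho$. The generators, evaluated at the solution with parameter $t$, differ by at most $C(\nu m^2+\rho\Gamma)$. This gives the bound for $\Delta\hat Z$.

For $j=x,y,z$, let $D_j=|f_j(t,s)-f_j(t',s)|$ along the respective solutions. Since $D^2f$ is bounded,
\[
D_x+D_y\le C\big(\nu m^2+\rho\Gamma+|\Delta\hat Z|\big),\qquad D_z\le C\big(\rho(m^2+\Gamma)+|\Delta\hat Z|\big).
\]
The terminal values of $p$ differ by at most $N\rho$. The generators at $(p,q)(t,\cdot)$ differ by at most $D_x+mD_y+N\Gamma D_z$. By the Cauchy--Schwarz and H\"older inequalities, this has $\|\cdot\|_{a,1}$-norm at most $C\rho$. This proves \eqref{stabest}.

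Now fix $t$ and let $t'\downarrow t$. If $F$ is a $C^1$ map whose derivative has modulus $2\varpi$, difference quotients give
\[
|DF(x)|\le C\Big(\varpi(\delta)+\delta^{-1}\sup_{|x'-x|\le1}|F(x')|\Big),\qquad0<\delta\le1.
\]
Apply this to $\Delta h_x$ and $\Delta Df$, and use Assumption \ref{A4}. It follows that $\Delta h_{xx}(\hat X(T))\to0$ in probability. Using also $\Delta\hat Z\to0$, we see that $D_2:=|D^2f(t,s)-D^2f(t',s)|$ tends to $0$ in measure. So do $D_y$ and $D_z$, and all these quantities are uniformly bounded. The generators of the second adjoint equation at $(P,Q)(t,\cdot)$ differ by at most
\[
N(D_y+D_z+D_2)\Gamma^2+N\big(|\Delta p|+|\Delta q|\big)\big(\Gamma+\Gamma(t',\cdot)\big).
\]
The first term tends to $0$ in $\|\cdot\|_{2,1}$ by dominated convergence, and the second does so by \eqref{stabest}. A last application of \eqref{apriori} gives $\|P(t,t')-P(t',t')\|_2\to0$.
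\end{proof}

\end{document}
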